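\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\numberwithin{equation}{section}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Push}{\mathrm{Push}}

\title[The Birman--Hilden property]{On the Birman--Hilden property for irregular branched coverings of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the genera and the numbers of branch points for which Winarski's weak curve lifting property implies the Birman--Hilden property. In every other case, we construct a branched covering whose lifting homomorphism has a non-trivial, purely pseudo-Anosov kernel.
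\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be the closed connected oriented surface of genus $g$. For a finite subset $B$, we denote by $\Mod(S_g,B)$ the group of orientation-preserving homeomorphisms of the pair $(S_g,B)$, modulo isotopy relative to $B$. A simple closed curve in $S_g\setminus B$ is {\it essential} if it bounds no disk containing at most one point of $B$.

By a {\it covering of type $(g,n)$} we mean a finite branched covering $p\colon Y\to S_g$ with exactly $n$ branch points, where $Y$ is connected and has genus at least two. Writing $B$ for the set of branch points, we put
$$K(p):=\{[f]\in \Mod(S_g,B)\mid f \mbox{ has a lift to } Y \mbox{ which is isotopic to the identity}\}.$$
The liftable mapping classes form a finite index subgroup of $\Mod(S_g,B)$. Lifting is a homomorphism on this subgroup, up to deck transformations, and $K(p)$ is its kernel. The covering $p$ has the {\it Birman--Hilden property} if $K(p)$ is trivial. It has the {\it weak curve lifting property} if the preimage of every essential curve in $S_g\setminus B$ has a component which bounds no disk in $Y$. Winarski \cite{Winarski} proved that the first property implies the second. Our main result decides when the converse holds.

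\begin{theorem}\label{main_1}
The weak curve lifting property implies the Birman--Hilden property for all coverings of type $(g,n)$ if and only if
\begin{eqnarray*}
n\leq\left\{\begin{array}{ll}
3 & (g=0)\\
1 & (g\geq 1).
\end{array}\right.
\end{eqnarray*}
\end{theorem}

Each direction comes from a stronger statement.

\begin{theorem}\label{main_2}
Suppose that $g=0$ and $n\geq 4$, or that $g\geq 1$ and $n\geq 2$. Then there is a covering $p$ of type $(g,n)$ such that $K(p)$ is non-trivial and every non-trivial element of $K(p)$ is pseudo-Anosov.
\end{theorem}

\begin{theorem}\label{main_3}
Every covering of type $(g,1)$ has the Birman--Hilden property.
\end{theorem}

For the coverings in Theorem \ref{main_2}, lifting is injective on the stabilizer of every essential curve. The failure of the Birman--Hilden property is therefore invisible not only to Dehn twists, but to all reducible mapping classes.

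Birman--Hilden \cite{BH} and Maclachlan--Harvey \cite{MH} established the property for regular coverings. It holds more generally for {\it fully ramified} coverings, in which no preimage of a branch point is unramified; see \cite{Winarski} and \cite{MW}. Colin--Hidalgo--Jim\'enez Rolland--Morales--Quispe \cite{CHJMQ} recently extended the theory to surfaces of infinite type. On the negative side, Berstein--Edmonds \cite{BE} and Winarski \cite{Winarski} showed that the property fails for simple coverings of degree at least three. In those examples the weak curve lifting property already fails. Using a construction of Aramayona--Leininger--Souto \cite{ALS}, Leininger gave an example with one branch point which has the Birman--Hilden property without being fully ramified; it is recorded in \cite{MW}. Margalit--Winarski \cite{MW} ask which coverings have the Birman--Hilden property. After Leininger's example, the weak curve lifting property was the remaining natural candidate for an answer. Its sufficiency is not decided in \cite{Winarski}, and as far as we know it has been open since then.

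Our method comes from Katayama--Kuno \cite{KK22}, \cite{KK18}, who obstructed virtual embeddings of braid groups as follows. By Koberda \cite{Koberda}, high powers of the twists along a chain of curves generate a right-angled Artin group, and this group survives in every finite index subgroup. If its generators are sent injectively to multitwists, then the chain must reappear among the supports of these multitwists. We apply this principle to the lifting homomorphism. It gives a necessary condition for the Birman--Hilden property, of which weak curve lifting is the case of a single curve. We then design coverings which violate the condition for one filling family of curves, but are faithful on every proper subsurface.

\begin{remark}
Theorem \ref{main_3} contains Leininger's example. In the range of Theorem \ref{main_2}, we also construct coverings with the Birman--Hilden property in which {\it every} branch point has an unramified preimage (Theorem \ref{tower}). We do not obtain a characterization of the Birman--Hilden property for arbitrary coverings.
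\end{remark}

The plan of the paper is the following. Section \ref{const} introduces marked coverings and constructs our main example. In Section \ref{chains} we prove the obstruction coming from right-angled Artin groups and deduce that the example has a non-trivial kernel. Section \ref{pushing} treats point-pushing maps. There we show that this kernel is purely pseudo-Anosov, and we handle coverings with one branch point. The theorems are proved in Section \ref{proofs}.

\section{Constructions of marked coverings}\label{const}

All the surfaces below are connected and oriented. We start with a general fact.

\begin{lemma}\label{torsion}
If $p\colon Y\to S_g$ is a covering of type $(g,n)$, then $K(p)$ is torsion-free.
\end{lemma}
\begin{proof}
The surface $S_g\setminus B$ has negative Euler characteristic. By Nielsen's theorem \cite[Chapter 7]{FM}, an element of finite order in $K(p)$ is represented by a periodic homeomorphism $f$. Isotopies relative to $B$ lift to $Y$, so $f$ has a lift $\tilde f$ isotopic to the identity. A power of $\tilde f$ is a deck transformation, and hence $\tilde f$ is periodic. Since $Y$ has genus at least two, $\tilde f$ is the identity, and so is $f$.
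\end{proof}

It is convenient to let marked points play the role of ramification points.

\begin{definition}
A {\it marked covering} of $(S_g,B)$ is a pair $(q,R)$, where $q\colon Z\to S_g$ is a finite branched covering with all branch points in $B$, and $R$ is a subset of $q^{-1}(B)$. We denote by $K(q,R)$ the subgroup of $\Mod(S_g,B)$ consisting of the classes which have a lift isotopic to the identity relative to $R$.
\end{definition}

Thus $K(p)=K(p,\emptyset)$ when $B$ is the set of branch points of $p$.

\begin{lemma}\label{composition}
Let $(q\colon Z\to S_g,R)$ be a marked covering of $(S_g,B)$, and let $(s\colon Y\to Z,Q)$ be a marked covering of $(Z,R)$. Then we have the following.
\begin{enumerate}
\item[(1)] $K(q,R)\subset K(q\circ s,Q)$.
\item[(2)] If $K(s,Q)$ is trivial, then every element of $K(q\circ s,Q)$ has a positive power in $K(q,R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
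(1) An isotopy of $Z$ relative to $R$, starting at the identity, lifts to an isotopy of $Y$ relative to $s^{-1}(R)$, starting at the identity.

(2) Let $\hat f$ be a lift of $f$ to $Y$ which is isotopic to the identity relative to $Q$. We may assume that $f$ fixes a point $x\notin B$. After passing to a power, $\hat f$ fixes a point $y$ over $x$. The group $\pi_1(S_g\setminus B,x)$ has finitely many subgroups of each finite index. Hence, after passing to a further power, $f_*$ preserves the subgroup corresponding to $(Z,s(y))$. Then $f$ has a lift $\tilde f$ to $Z$ fixing $s(y)$, and $s\circ\hat f=\tilde f\circ s$ by the uniqueness of lifts. Taking a power once more, we may assume that $\tilde f$ preserves $R$. Now $[\tilde f]$ belongs to $K(s,Q)$. It is therefore trivial in $\Mod(Z,R)$.
\end{proof}

The next lemma is essentially the observation of Aramayona--Leininger--Souto \cite{ALS} that some of the preimages of one marked point may be forgotten.

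\begin{lemma}\label{one_point}
Let $(q\colon Z\to S_g,R)$ be a marked covering of $(S_g,B)$, and let $b\in B$ be a point which is not a branch point. If $R$ contains $q^{-1}(B\setminus\{b\})$ and at least one point over $b$, then $K(q,R)$ is trivial.
\end{lemma}
\begin{proof}
Put $B'=B\setminus\{b\}$, and pick $y\in R$ over $b$. Suppose that $f$ has a lift $\tilde f$ isotopic to the identity relative to $R$. Then $f$ fixes $B$ pointwise, and $\tilde f$ acts trivially on $\pi_1(Z\setminus q^{-1}(B'),y)$. So $f_*$ is the identity on a finite index subgroup of $\pi_1(S_g\setminus B',b)$. Roots are unique in the fundamental group of an orientable surface, and hence $f_*$ is the identity. A mapping class fixing $B$ pointwise is determined by its action on $\pi_1(S_g\setminus B',b)$; see \cite[Chapter 8]{FM}.
\end{proof}

Marked points can be traded for ramification.

\begin{proposition}\label{branching}
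Let $(q\colon Z\to S_g,R)$ be a marked covering of $(S_g,B)$ with $q(R)=B$ and $|R|\geq 4$. Then there is a triple covering $s\colon Y\to Z$, branched exactly over $R$, such that $p=q\circ s$ is a covering of type $(g,|B|)$ with the following properties.
\begin{enumerate}
\item[(1)] $K(q,R)\subset K(p)$.
\item[(2)] Every element of $K(p)$ has a positive power in $K(q,R)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assign non-zero elements of $\mathbb Z/3$ with sum zero to the points of $R$. These are the local monodromies of a cyclic triple covering $s$. We have
$$\chi(Y)=3\chi(Z)-2|R|<0,$$
and the set of branch points of $p$ is $B$. Since $s$ is regular, $K(s)$ is trivial by \cite{BH} and \cite{MH}. Now apply Lemma \ref{composition}.
\end{proof}

We turn to the main example. Let $(g,n)$ be as in Theorem \ref{main_2}. Write
$$B=\{x_1,x_2\}\sqcup P,\qquad |P|=n-2,\qquad X=S_g\setminus P.$$
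Then $\chi(X)\leq 0$, and the rank of $H_1(X;\mathbb Z)$ is
$$k=2g+\max\{n-3,0\}\geq 1.$$

\begin{lemma}\label{arcs}
There are simple arcs $a_0,\ldots,a_k$ in $X$ from $x_1$ to $x_2$, with disjoint interiors, such that the cycles $a_i-a_0$ $(1\leq i\leq k)$ form a basis of $H_1(X;\mathbb Z)$.
\end{lemma}
\begin{proof}
The compact Riemann surface of $w^{2g+1}=z^2-1$ has genus $g$. The preimage of $[-1,1]$ under the function $z$ consists of $2g+1$ arcs joining two points, and its complement is a disk. If $P$ is empty, then these arcs are as required. Otherwise, add $|P|-1$ arcs parallel to the first one, and place one point of $P$ in each of the $|P|$ complementary disks. The union of the $k+1$ arcs is then a deformation retract of $X$.
\end{proof}

Put $G=H_1(X;\mathbb Z/3)$ and $\varepsilon_i=[a_i-a_0]\in G$. Thus $\varepsilon_0=0$, and $\varepsilon_1,\ldots,\varepsilon_k$ is a basis of $G$. Let $Z^{\circ}\to X$ be the regular covering associated with $\pi_1(X)\to G$, and extend it to a branched covering $q\colon Z\to S_g$. Label the preimages of $x_1$ and $x_2$ as $x_1^v$ and $x_2^v$ $(v\in G)$, in such a way that $G$ acts on the labels by translations and
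\begin{equation}\label{label}
\mbox{the lift of } a_i \mbox{ starting at } x_1^v \mbox{ ends at } x_2^{v+\varepsilon_i}.
\end{equation}

\begin{definition}
The {\it model covering} of type $(g,n)$ is the marked covering $(q,R)$, where $R=R_1\cup R_2\cup q^{-1}(P)$ and
$$R_1=\{x_1^{-\varepsilon_j}\mid 0\leq j\leq k\},\qquad R_2=\{x_2^v\mid v\neq 0\}.$$
\end{definition}

So the marked points over $x_1$ form an affine basis of $G$, and exactly one point over $x_2$ is unmarked.

\section{Right-angled Artin subgroups and lifts of chains}\label{chains}

We write $T_c$ for the Dehn twist along a curve $c$, and we use the following form of Koberda's theorem.

\begin{theorem}[\cite{Koberda}]\label{koberda}
Suppose $\chi(S_g\setminus B)<0$. Let $c_0,\ldots,c_m$ be pairwise non-isotopic essential curves. For all sufficiently large $N$, the elements $T_{c_i}^N$ are the standard generators of a right-angled Artin group, in which two generators commute exactly when their curves have geometric intersection number zero.
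\end{theorem}

\begin{definition}
A sequence $(c_0,\ldots,c_m)$ of pairwise transverse and non-isotopic essential curves in $S_g\setminus B$ is {\it linked} if each $c_i$ with $i\geq 1$ has positive geometric intersection number with some $c_j$, $j<i$.

Let $(q\colon Z\to S_g,R)$ be a marked covering, and let $\Lambda$ be the union of those components of $q^{-1}(c_0),\ldots,q^{-1}(c_m)$ which are essential in $Z\setminus R$. We say that the sequence {\it lifts} if some connected component of $\Lambda$ contains a lift of every $c_i$.
\end{definition}

The linear and cyclic chains of \cite{KK22} are linked sequences. The next proposition is a version, for coverings, of the lifting of chains in \cite{KK18} and \cite{KK22}. Homomorphisms sending generators to multitwists were studied by Kim--Koberda \cite{KimKoberda}, and related path lifting conditions appear in Lee--Lee \cite{LL}.

\begin{proposition}\label{obstruction}
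Suppose $\chi(S_g\setminus B)<0$. If a linked sequence $(c_0,\ldots,c_m)$ does not lift to $(q,R)$, then $K(q,R)$ contains a non-trivial word in powers of $T_{c_0},\ldots,T_{c_m}$.
\end{proposition}
\begin{proof}
Take $N$ as in Theorem \ref{koberda} and divisible by $(\deg q)!$. Put $v_i=T_{c_i}^N$, and define words
$$w_0=v_0,\qquad w_i=[w_{i-1},v_i]\quad(1\leq i\leq m).$$
The word $w_i$ becomes trivial whenever one of the letters $v_0,\ldots,v_i$ is set equal to $1$.

First, we show by induction that $w_i\neq 1$. Suppose that $w_{i-1}\neq 1$ commutes with $v_i$. By Servatius \cite{Servatius}, $w_{i-1}$ lies in the subgroup generated by the standard generators which commute with $v_i$. Pick $j<i$ such that $v_j$ does not commute with $v_i$. The retraction killing $v_j$ is the identity on this subgroup, but it kills $w_{i-1}$. This is a contradiction.

Next, we show that $w_m\in K(q,R)$. The element $v_i$ has the lift
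$$\tau_i=\prod_{\tilde c}T_{\tilde c}^{\,N/d(\tilde c)},$$
where $\tilde c$ runs over the components of $q^{-1}(c_i)$ and $d(\tilde c)$ is the degree of $\tilde c\to c_i$. Twists along inessential curves are trivial in $\Mod(Z,R)$. Hence we may write $\tau_i=\prod_\alpha\tau_{i,\alpha}$ in this group, where $\tau_{i,\alpha}$ collects the twists along the curves in a connected component $\Lambda_\alpha$ of $\Lambda$. Twists belonging to different components commute, and so
$$w_m(\tau_0,\ldots,\tau_m)=\prod_\alpha w_m(\tau_{0,\alpha},\ldots,\tau_{m,\alpha}).$$
For each $\alpha$, some $\tau_{i,\alpha}$ is trivial, because the sequence does not lift. Therefore every factor on the right is trivial.
\end{proof}

The case $m=0$ is Winarski's necessary condition. We now apply the proposition with $m=k$.

\begin{proposition}\label{nontrivial}
For the model covering, $K(q,R)$ is non-trivial.
\end{proposition}
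\begin{proof}
Let $D_i$ be a thin disk neighborhood of $a_i$, and put $c_i=\partial D_i$. These curves are essential, by our assumption on $(g,n)$. A disk with two marked points contains a unique arc joining them, up to isotopy. Since the classes $\varepsilon_i$ are distinct, the curves $c_i$ are pairwise non-isotopic. Moreover, two disks which meet $B$ exactly in $\{x_1,x_2\}$ and have disjoint boundaries are nested, and so their boundaries are isotopic. Hence the curves $c_i$ intersect pairwise, and $(c_0,\ldots,c_k)$ is linked.

Each lift of $c_i$ bounds a disk around a lift of $a_i$, and it is inessential unless both endpoints of that lift belong to $R$. By \eqref{label}, the lifts of $a_i$ with this property are the arcs
$$a_{ij}\ \mbox{ from }\ x_1^{-\varepsilon_j}\ \mbox{ to }\ x_2^{\varepsilon_i-\varepsilon_j}\qquad(j\neq i).$$

We claim that $a_{ij}$ and $a_{i'j'}$ are disjoint if $j\neq j'$. Their interiors are disjoint, and their initial points are distinct. If their terminal points coincide, then
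$$\varepsilon_i+\varepsilon_{j'}-\varepsilon_{i'}-\varepsilon_j=0.$$
After collecting terms, the coefficients in this relation are integers of absolute value at most two, and their sum is zero. The points $\varepsilon_0,\ldots,\varepsilon_k$ are affinely independent over $\mathbb Z/3$, so all these coefficients vanish. However, the coefficient of $\varepsilon_j$ is negative, because $j\neq i$ and $j\neq j'$. This proves the claim.

Since the disks $D_i$ are thin, each connected component of $\Lambda$ consists of curves around arcs $a_{ij}$ with a single value of $j$. Such a component contains no lift of $c_j$. Thus the sequence does not lift, and Proposition \ref{obstruction} applies.
\end{proof}

\section{Point-pushing maps in the kernels}\label{pushing}

Let $\Sigma$ be a punctured or closed surface of negative Euler characteristic, and let $x\in\Sigma$. By the Birman exact sequence \cite[Chapter 4]{FM}, point-pushing identifies $\pi_1(\Sigma,x)$ with the kernel of the map $\Mod(\Sigma,x)\to\Mod(\Sigma)$ which forgets $x$. We denote the class corresponding to $\gamma$ by $\Push(\gamma)$.

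\begin{theorem}[Kra \cite{Kra}]\label{kra}
If $\gamma\neq 1$ and $\Push(\gamma)$ is not pseudo-Anosov, then $\gamma$ is represented by a loop disjoint from some essential curve in $\Sigma\setminus\{x\}$.
\end{theorem}

The kernel of the model covering behaves like the Brunnian subgroups of Whittlesey \cite{Whittlesey}.

\begin{proposition}\label{pure}
For the model covering, every non-trivial element of $K(q,R)$ is pseudo-Anosov.
\end{proposition}
\begin{proof}
Let $[f]\in K(q,R)$ be non-trivial, and let $\tilde f$ be a lift isotopic to the identity relative to $R$. Then $f$ fixes $B$ pointwise. Lemma \ref{one_point}, applied to the marked covering $(q,R\setminus R_1)$ of $(S_g,P\cup\{x_2\})$, shows that $f$ becomes trivial when $x_1$ is forgotten. Hence
$$[f]=\Push(\gamma),\qquad 1\neq\gamma\in\pi_1(X\setminus\{x_2\},x_1).$$

Lift the pushing isotopy to $Z$, starting at the identity. It ends at a lift of $f$ which fixes the points over $x_2$. This lift is $\tilde f$, since $\tilde f$ fixes $R_2$ and the deck group acts freely on $Z^\circ$. For $r\in R_1$, let $\gamma_r$ be the lift of $\gamma$ starting at $r$. It is a loop, because $\tilde f(r)=r$. When the other points of $R_1$ are forgotten, $\tilde f$ becomes the push of $r$ along $\gamma_r$ in $Z^\circ\setminus R_2$. This surface has negative Euler characteristic. Therefore
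\begin{equation}\label{null}
\gamma_r \mbox{ is null-homotopic in } Z^\circ\setminus R_2 \mbox{ for every } r\in R_1.
\end{equation}
In particular, $\gamma$ is null-homotopic in $X$.

Suppose that $[f]$ is not pseudo-Anosov. By Theorem \ref{kra}, we may assume that $\gamma$ is disjoint from an essential curve $c$ in $S_g\setminus B$. Let $V$ be the component of $X\setminus c$ containing $x_1$. We check that $x_2\in V$, and that no lift of $c$ is null-homotopic in $Z^\circ\setminus R_2$ if it bounds a component of $q^{-1}(V)$ avoiding $x_2^0$.

{\bf Case where $c$ bounds a disk in $X$}.
Since $c$ is essential, this disk contains both $x_1$ and $x_2$, and so it is $V$. A component of $q^{-1}(V)$ avoiding $x_2^0$ is a disk containing exactly one point of $R_2$. Its boundary is not null-homotopic in $Z^\circ\setminus R_2$.

{\bf Case where $c$ bounds no disk in $X$}.
The map $\pi_1(V)\to\pi_1(X)$ is injective, so $\gamma$ is null-homotopic in $V$. As $\gamma$ is non-trivial in $X\setminus\{x_2\}$, we have $x_2\in V$. No lift of $c$ is null-homotopic, even in $Z^\circ$.

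Let $H$ be the image of $H_1(V;\mathbb Z/3)$ in $G$. We claim that $H\neq G$. If $c$ is non-separating, then the intersection number with $c$ is a non-zero functional on $G$ which vanishes on $H$. If $c$ is separating, then its other side contains neither $x_1$ nor $x_2$. That side therefore has positive genus or contains two points of $P$. In this case we use the intersection number with a non-separating curve in that side, or with an arc joining these two points in that side. The claim follows.

Two points $x_1^u$ and $x_1^v$ lie in the same component of $q^{-1}(V)$ if and only if $u-v\in H$. The differences of the labels of $R_1$ span $G$, and so $R_1$ meets at least two components. Hence some component $\tilde V$ contains a point $r\in R_1$ and avoids $x_2^0$. Then $\tilde V\setminus R_2$ is a covering space of $V\setminus\{x_2\}$, so $\gamma_r$ is non-trivial in $\pi_1(\tilde V\setminus R_2)$. By the two cases above, no boundary curve of $\tilde V$ is null-homotopic in $Z^\circ\setminus R_2$. Thus $\pi_1(\tilde V\setminus R_2)$ injects into $\pi_1(Z^\circ\setminus R_2)$. This contradicts \eqref{null}.
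\end{proof}

In the rest of this section we consider coverings with one branch point. We need a special case of Gromov's observation \cite{Gromov} that branching along a totally geodesic submanifold preserves non-positive curvature.

Let $L$ be a geodesic line in $\mathbb H^2\times\mathbb R$ which is not vertical, that is, not of the form $\{\mathrm{pt}\}\times\mathbb R$. It lies in a vertical flat plane $\Pi$. The plane $\Pi$ divides the space into two convex half-spaces, and $L$ divides $\Pi$ into two half-planes. For $e\geq 2$, let $E_e$ be the $e$-fold cyclic covering branched along $L$, with the induced path metric. It is a cyclic union of half-spaces $H_1,\ldots,H_{2e}$, where $\Pi_i=H_i\cap H_{i+1}$ is a half-plane (indices are taken modulo $2e$). The intersection of all the $H_i$ is $L$.

\begin{lemma}\label{cat0}
The space $E_e$ is $\mathrm{CAT}(0)$.
\end{lemma}
\begin{proof}
By the gluing theorem \cite[II.11.1]{BrH}, the space $U$ obtained by gluing $H_1,\ldots,H_e$ in a row is $\mathrm{CAT}(0)$. Define a map $U\to H_1$ as follows. On $H_1$ it is the identity. On $H_i$, $i\geq 2$, it is the nearest point projection to $\partial H_i$, followed by the folding of $\partial H_i$ onto $\Pi_1$ along $L$. This map is $1$-Lipschitz. It sends $\Pi_0\cup\Pi_e$, with its flat path metric, isometrically onto $\partial H_1$. Hence $\Pi_0\cup\Pi_e$ is a convex flat plane in $U$. The space $E_e$ is obtained by gluing two copies of $U$ along this plane.
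\end{proof}

\begin{proposition}\label{no_push}
Let $p\colon Y\to S_g$ be a covering with a single branch point $b$, where $g\geq 2$. If $\Push(\gamma)\in K(p)$, then $\gamma=1$.
\end{proposition}
\begin{proof}
Suppose $\gamma\neq 1$. Take a hyperbolic metric on $S_g$. After pulling it back by a homeomorphism isotopic to the identity, we may assume that $\gamma$ is represented by a closed geodesic $\sigma\colon\mathbb R/\ell\mathbb Z\to S_g$ with $\sigma(0)=b$. The pushing isotopy identifies the mapping torus of $\Push(\gamma)$ with $S_g\times\mathbb R/\ell\mathbb Z$. Under this identification, the suspension of $b$ becomes the embedded closed geodesic $\{(\sigma(t),t)\}$, which is not vertical.

Let $M$ be the mapping torus of a lift which is isotopic to the identity. Then $M\cong Y\times S^1$, and $M$ is a covering of $S_g\times\mathbb R/\ell\mathbb Z$ branched along this geodesic. Give $M$ the induced path metric. It is locally isometric to $\mathbb H^2\times\mathbb R$ at the unramified points, and to some $E_e$ at the ramified points. By Lemma \ref{cat0}, the universal covering $\tilde M$ is $\mathrm{CAT}(0)$. Since $M$ is a closed manifold, geodesics in $\tilde M$ extend indefinitely \cite[II.5.12]{BrH}.

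Let $z$ be a non-trivial central element of $\pi_1(M)$. Its displacement function on $\tilde M$ is convex. It is also $\pi_1(M)$-invariant, hence bounded, and hence constant. By \cite[II.6.8]{BrH}, there is an isometric splitting $\tilde M=M'\times\mathbb R$. Let $\varphi_t$ be the flow along the second factor.

At an unramified point, every tangent plane containing the flow direction is tangent to a flat strip, and so it has curvature zero. In $\mathbb H^2\times\mathbb R$, the tangent planes of curvature zero are exactly those containing the vertical direction. Therefore the flow is vertical at all unramified points.

Now let $y$ be a ramified point. Identify a neighborhood of $y$ with a ball in $E_e$ centered on $L$, and fix a small $t>0$. For each $i$, approximate $y$ by points $y'$ in the interior of $H_i$. The vertical segment through such a point stays in the interior of $H_i$, so $\varphi_t(y')\in H_i$. By continuity, $\varphi_t(y)\in H_i$ for all $i$, that is, $\varphi_t(y)\in L$. Again by continuity, the image of $\varphi_t(y)$ in $\mathbb H^2\times\mathbb R$ is at vertical distance $t$ from the image of $y$, on the same vertical line. This is impossible, because $L$ is not vertical.
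\end{proof}

\section{Proofs of Theorems \ref{main_1}, \ref{main_2} and \ref{main_3}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main_2}]
The model covering satisfies $q(R)=B$ and $|R|\geq k+3^k\geq 4$. Let $p$ be the covering of type $(g,n)$ given by Proposition \ref{branching}. By Proposition \ref{nontrivial}, $K(p)$ is non-trivial. A non-trivial element of $K(p)$ has infinite order by Lemma \ref{torsion}, so one of its powers is a non-trivial element of $K(q,R)$. This power is pseudo-Anosov by Proposition \ref{pure}, and hence so is the element itself.
\end{proof}

The covering obtained in this proof has degree $3^{k+1}$.

\begin{proof}[Proof of Theorem \ref{main_3}]
Let $p\colon Y\to S_g$ have a single branch point $b$. The sphere has no such covering, so $g\geq 1$.

{\bf Case of $g=1$}.
The map $p_*\colon H_1(Y;\mathbb Q)\to H_1(S_1;\mathbb Q)$ is surjective. Hence $K(p)$ acts trivially on $H_1(S_1;\mathbb Q)$. The action of $\Mod(S_1,\{b\})\cong\mathrm{SL}(2,\mathbb Z)$ on this space is faithful, so $K(p)$ is trivial.

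{\bf Case of $g\geq 2$}.
Let $[f]\in K(p)$. The elements $\delta\in\pi_1(S_g,b)$ for which $\Push(\delta)$ is liftable form a subgroup of finite index. Since $K(p)$ is normal in the group of liftable classes, for each such $\delta$ we have
$$\Push(f_*\delta)\,\Push(\delta)^{-1}=[f]\,\Push(\delta)\,[f]^{-1}\,\Push(\delta)^{-1}\in K(p).$$
Proposition \ref{no_push} gives $f_*\delta=\delta$. By the uniqueness of roots, $f_*$ is the identity on $\pi_1(S_g,b)$. Thus $[f]$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_1}]
Suppose first that the inequality holds. We show that every covering of type $(g,n)$ has the Birman--Hilden property.

{\bf Case of $g=0$ and $n\leq 3$}.
The group $\Mod(S_0,B)$ is finite, so the assertion follows from Lemma \ref{torsion}.

{\bf Case of $g\geq 1$ and $n\leq 1$}.
For $n=0$ the assertion is known; see \cite{Winarski}. For $n=1$ it is Theorem \ref{main_3}.

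Suppose next that the inequality fails, and let $p$ be the covering in Theorem \ref{main_2}. It does not have the Birman--Hilden property. If all the lifts of an essential curve $c$ bounded disks, then Proposition \ref{obstruction} with $m=0$ would put a non-trivial power of $T_c$ in $K(p)$. Such a power is not pseudo-Anosov. Hence $p$ has the weak curve lifting property.
\end{proof}

Finally, the lemmas of Section \ref{const} show that full ramification is far from necessary.

\begin{theorem}\label{tower}
Let $(g,n)$ be as in Theorem \ref{main_2}. Then there is a covering of type $(g,n)$ with the Birman--Hilden property in which every branch point has an unramified preimage.
\end{theorem}
\begin{proof}
Put $Z_0=S_g$ and $B_0=\{b_1,\ldots,b_n\}$. For $i=1,\ldots,n$ we construct a marked covering $(q_i\colon Z_i\to Z_{i-1},B_i)$ of $(Z_{i-1},B_{i-1})$. Pick a point $b_i'\in B_{i-1}$ over $b_i$ at which $Z_{i-1}\to Z_0$ is unramified. Take $q_i$ of degree at least two and unbranched over $b_i'$. Then choose $y_i\in q_i^{-1}(b_i')$ and put
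$$B_i=q_i^{-1}(B_{i-1})\setminus\{y_i\}.$$
The following choices of $q_i$ ensure that the point $b_i'$ exists at every step.

{\bf Case of $g\geq 1$}.
Let every $q_i$ be an unbranched double covering.

{\bf Case of $g=0$}.
Let $q_1$ be the covering of degree four with monodromies $(1\,2\,3)$, $(1\,3\,4)$ and $(2\,4\,3)$ around $b_2$, $b_3$ and $b_4$. Each of these points has an unramified preimage. For $i\geq 2$, let $q_i$ be a double covering branched over two ramification points of $Z_{i-1}\to Z_0$. These points belong to $B_{i-1}$, because only unramified points have been discarded.

By Lemma \ref{one_point}, each $K(q_i,B_i)$ is trivial. By Lemma \ref{composition} (2) and induction, $K(q_1\circ\cdots\circ q_n,B_n)$ is a torsion group. The set $B_n$ maps onto $B_0$ and has at least four points, so Proposition \ref{branching} gives a covering $p$ of type $(g,n)$ for which $K(p)$ is a torsion group. By Lemma \ref{torsion}, $K(p)$ is trivial. None of the later coverings is branched over $y_i$ or over its preimages. Hence the preimages of $y_i$ are unramified points of $p$ lying over $b_i$.
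\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS}
J.\ Aramayona, C.\ Leininger and J.\ Souto, {\it Injections of mapping class groups}, Geom.\ Topol.\ {\bf 13} (2009), 2523--2541.

\bibitem{BE}
I.\ Berstein and A.\ Edmonds, {\it On the construction of branched coverings of low-dimensional manifolds}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 247} (1979), 87--124.

\bibitem{BH}
J.\ Birman and H.\ Hilden, {\it On isotopies of homeomorphisms of Riemann surfaces}, Ann.\ of Math.\ (2) {\bf 97} (1973), 424--439.

\bibitem{BrH}
M.\ Bridson and A.\ Haefliger, {\it Metric spaces of non-positive curvature}, Grundlehren Math.\ Wiss.\ {\bf 319}, Springer, 1999.

\bibitem{CHJMQ}
N.\ Colin, R.\ Hidalgo, R.\ Jim\'enez Rolland, I.\ Morales and S.\ Quispe, {\it Birman--Hilden theory for big mapping class groups}, preprint, arXiv:2601.09897.

\bibitem{FM}
B.\ Farb and D.\ Margalit, {\it A primer on mapping class groups}, Princeton Math.\ Ser.\ {\bf 49}, Princeton University Press, 2012.

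\bibitem{Gromov}
M.\ Gromov, {\it Hyperbolic groups}, in: Essays in group theory, Springer, 1987, 75--263.

\bibitem{KK18}
T.\ Katayama and E.\ Kuno, {\it The RAAGs on the complement graphs of path graphs in mapping class groups}, preprint, arXiv:1804.03470.

\bibitem{KK22}
T.\ Katayama and E.\ Kuno, {\it On virtual embeddings of braid groups into mapping class groups of surfaces}, preprint, arXiv:2203.14587.

\bibitem{KimKoberda}
S.\ Kim and T.\ Koberda, {\it An obstruction to embedding right-angled Artin groups in mapping class groups}, Int.\ Math.\ Res.\ Not.\ {\bf 2014} (2014), 3912--3918.

\bibitem{Koberda}
T.\ Koberda, {\it Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom.\ Funct.\ Anal.\ {\bf 22} (2012), 1541--1590.

\bibitem{Kra}
I.\ Kra, {\it On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math.\ {\bf 146} (1981), 231--270.

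\bibitem{LL}
E.-K.\ Lee and S.-J.\ Lee, {\it Path lifting properties and embedding between RAAGs}, J.\ Algebra {\bf 448} (2016), 575--594.

\bibitem{MH}
C.\ Maclachlan and W.\ Harvey, {\it On mapping-class groups and Teichm\"uller spaces}, Proc.\ London Math.\ Soc.\ (3) {\bf 30} (1975), 496--512.

\bibitem{MW}
D.\ Margalit and R.\ Winarski, {\it Braid groups and mapping class groups: the Birman--Hilden theory}, Bull.\ Lond.\ Math.\ Soc.\ {\bf 53} (2021), 643--659.

\bibitem{Servatius}
H.\ Servatius, {\it Automorphisms of graph groups}, J.\ Algebra {\bf 126} (1989), 34--60.

\bibitem{Whittlesey}
K.\ Whittlesey, {\it Normal all pseudo-Anosov subgroups of mapping class groups}, Geom.\ Topol.\ {\bf 4} (2000), 293--307.

\bibitem{Winarski}
R.\ Winarski, {\it Symmetry, isotopy, and irregular covers}, Geom.\ Dedicata {\bf 177} (2015), 213--227.

\end{thebibliography}
\end{document}
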